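\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rH}{\mathrm{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On the weight map of Siegel eigenvarieties at classical points}
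\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andreatta, Iovita and Pilloni asked whether the weight map $\kappa$ of the genus $g$ Siegel eigenvariety is unramified at classical points. Under the expected irreducibility of automorphic Galois representations, we show that near a tempered, non-critical, $p$-regular classical point, $\kappa$ is the quotient by a finite group of quadratic twists. For $g\le 3$ it follows that $\kappa$ is \'etale there. For every $g\ge4$ we construct ordinary points of regular weight at which $\kappa$ is ramified. Such points exist with irreducible standard Galois representation exactly when $2g+1$ is not squarefree, and the eigenvariety is then neither Cohen--Macaulay nor flat over the weight space. Finally, at the Saito--Kurokawa points of cohomological weight shown to be smooth by Berger and Betina, we prove that $\kappa$ is \'etale if and only if a $p$-adic height is non-zero.
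\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$. Hida \cite{Hi86} proved that the ordinary Hecke algebra of $\GL_2$ is \'etale over the Iwasawa algebra at classical points of weight at least two. Singular classical points on eigenvarieties were later found by Bella\"iche \cite{Be}, Breuil--Hellmann--Schraen \cite{BHS} and Betina--Dimitrov--Pozzi \cite{BDP}. In those examples either the slope is critical or the weight is not cohomological.

Let $g\ge2$ and let $N$ be prime to $p$. Andreatta, Iovita and Pilloni \cite{AIP} built the eigenvariety $\cE$ of Siegel cusp forms of genus $g$ and principal tame level $N$, together with a locally finite map $\kappa:\cE\to\cW$ to the $g$-dimensional weight space. They showed that $\kappa$ is \'etale at certain non-critical points when $g=2$ and $N=1$, and left the following question \cite[Open Problem 1]{AIP}.

\medskip
{\bf Open problem.} Is $\kappa$ unramified at the classical points of $\cE$?
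\medskip

Berger and Betina \cite{BB} gave a negative answer at Saito--Kurokawa points of composite level. These points are critical and non-tempered, so the analogue of Hida's theorem was left undecided. We show that it holds for $g\le3$ and fails for all $g\ge4$.

Some notation is needed for the statements. We assume that $N$ is odd or divisible by $8$ (see Remark \ref{scope}). Let $x\in\cE$ be a classical point of weight $k_1\ge\dots\ge k_g\ge g+1$. Write $\cT$ for the local ring of $\cE$ at $x$, and $\varLambda$ for that of $\cW$ at $\kappa(x)$. Let $\rho_x$ be the standard Galois representation of $x$, of dimension $2g+1$. Our assumptions on $x$ are the following.

\begin{itemize}
\item $({\bf NC})$ The point $x$ is non-critical: its generalized eigenspace for the Hecke operators of $\Sp_{2g}$ consists of classical forms. This holds if $x$ has small slope, in particular if $x$ is ordinary and $k_g>g(g+1)/2$.
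\item $({\bf Reg})$ The point $x$ is old at $p$, and its standard Satake parameter at $p$ has $2g+1$ distinct eigenvalues.
\item $({\bf Irr})$ The Arthur parameter of $x$ is a sum $\Pi_0\boxplus\dots\boxplus\Pi_r$ of cuspidal representations, and the Galois representation $\rho_i$ of each $\Pi_i$ is irreducible.
\end{itemize}

The group $Y$ of Dirichlet characters modulo $N$ of order at most two acts on $\cE$ over $\cW$ by twisting. Let $X(x)\subset Y$ be the stabilizer of $x$. Let $D(x)$ be the subgroup of $Y$ generated by the characters $\det\rho_i$.

\begin{thm}[see \S\ref{degree} and \S\ref{monodromy}]\label{A}
Assume $({\bf NC})$, $({\bf Reg})$ and $({\bf Irr})$.
\begin{enumerate}
\item One has $\cT^{X(x)}=\varLambda$. The group $D(x)$ is contained in $X(x)$ and acts trivially on $\cT$.
\item If $g\le3$ or $N=1$, then $\kappa$ is \'etale at $x$.
\item Suppose that $\rho_x$ is irreducible. Then $\Spec\cT$ has exactly $|X(x)|$ irreducible components, each mapping isomorphically to $\Spec\varLambda$. If $X(x)\ne1$, then $2g+1$ is not squarefree, $\cT$ is not Cohen--Macaulay, and $\kappa$ is not flat at $x$.
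\end{enumerate}
\end{thm}

The restrictions on $g$ in (ii) and (iii) are both sharp.

\begin{thm}[see \S\ref{examples}]\label{B}
Let $g\ge4$ and let $p$ be sufficiently large in terms of $g$. For a suitable $N$ there is an ordinary classical point $x$ of regular weight, satisfying $({\bf NC})$, $({\bf Reg})$ and $({\bf Irr})$, at which $\kappa$ is ramified. If $2g+1$ is not squarefree, one can take $\rho_x$ irreducible.
\end{thm}

The ordinary locus of $\cE$ is the generic fibre of Hida's Hecke algebra \cite{Hi02}. Taking $g=4$ therefore gives:

\begin{cor}
For every large $p$ there is a tame level for which the ordinary cuspidal Hecke algebra of $\GSp_8$ has two branches through a stable tempered point of regular weight. This algebra is not flat over the Iwasawa algebra, even after inverting $p$.
\end{cor}

We also return to the critical points of \cite{BB}. Let $k\ge4$ be even, and let $f$ be a $p$-ordinary newform of weight $2k-2$, trivial character and squarefree level prime to $p$. Put $V=\rho_f(k-1)$. Assume the hypotheses $({\bf St})$ and $({\bf BK})$ of \cite{BB}: all finite local signs of $f$ equal $+1$, and $\rH^1_f(\Q,\mathrm{ad}^0\rho_f)=0$. Let $\pi_\alpha$ be the semi-ordinary Saito--Kurokawa point of $f$ on the paramodular eigenvariety $\cE_\Delta$ of genus two. When $\dim\rH^1_f(\Q,V)=1$, Berger and Betina prove that $\cE_\Delta$ is smooth at $\pi_\alpha$.

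\begin{thm}[see \S\ref{SK}]\label{C}
Suppose that $\dim\rH^1_f(\Q,V)=1$. Then $\cE_\Delta\to\cW$ is \'etale at $\pi_\alpha$ if and only if the cyclotomic $p$-adic height pairing on $\rH^1_f(\Q,V)$ is non-zero.
\end{thm}

\begin{rem}\label{scope}
The irreducibility in $({\bf Irr})$ is expected always to hold. For a given $\Pi_i$ it is known for a positive density of primes \cite{PT}. It is an assumption in Theorem \ref{A}, and it is proved for the points of Theorem \ref{B}. Like \cite{BB}, we rely on Arthur's classification \cite{Ar}, and hence on the twisted weighted fundamental lemma. We do not prove that the height in Theorem \ref{C} is non-zero, and we treat no other critical points. If $N$ is even and $8\nmid N$, then $\cE$ is a union of components of the eigenvariety of level $4N$, so Theorem \ref{A}(ii) remains true at points of small slope.
\end{rem}

\subsection{Sketch of the proofs of Theorems \ref{A} and \ref{B}}

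Overconvergent cusp forms form a locally free module over $\cW$. Hence the multiplicity of $x$ is the sum of the multiplicities of the nearby points in a generic fibre. Using Arthur's formula, we show that each nearby Hecke eigensystem for $\Sp_{2g}$ has multiplicity at least that of $x$, so there is only one. By a theorem of Xu its extensions to $\GSp_{2g}$ are quadratic twists of one another. This gives Theorem \ref{A}(i).

A character $\eta$ with $\eta(p)=1$ fixes $x$ exactly when $-1$ is an eigenvalue of $\rho_x(\gamma)$ for every $\gamma$ with $\eta(\gamma)=-1$. For $g\le3$ this forces $\eta\in D(x)$. For $g=4$ it also happens when $\rho_x$ has monodromy group $(\SO_3\times\SO_3)\rtimes\Z/2\Z\subset\SO_9$. That group has rank two, so the twist fixes a locus of dimension at most two in the four-dimensional eigenvariety. We realize such groups by lifting monomial representations modulo $p$ and applying an automorphy lifting theorem.

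\subsection{Relationship to other results in the literature}

Comparing multiplicities in order to prove \'etaleness is an idea of Chenevier \cite{Ch}, and it is also the method of \cite{AIP} in level one. In arbitrary level we have to follow local packets and global component groups along the family. Wu \cite{Wu} studies the ramification locus through a pairing on overconvergent cohomology. Quotients by twisting appear in the work of Johansson and Ludwig \cite{JL} on $\mathrm{SL}_2$-eigenvarieties.

The group theory behind Theorem \ref{B} is the existence of homomorphisms which are conjugate element by element without being conjugate. This was studied by Larsen \cite{La}, and Blasius \cite{Bl} used it to disprove multiplicity one for $\mathrm{SL}_n$. For spin groups, and the role of the eigenvalue $-1$, see Chenevier and Gan \cite{CG}. The use of induced characters as a source of residual automorphy comes from \cite{CHT}.

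The singularities of Theorem \ref{A}(iii) differ from those of \cite{BHS}, where the eigenvariety is Cohen--Macaulay and the weight map is flat. Theorem \ref{C} is modelled on the result of Bella\"iche and Chenevier \cite{BC06} relating \'etaleness at critical Eisenstein series to a $p$-adic zeta value.

\subsection*{Notation and some remarks}
\begin{enumerate}
\item We fix an isomorphism $\bar\Q_p\simeq\C$. Rigid spaces are taken over a finite extension $L$ of $\Q_p$, which we enlarge when needed.
\item The cyclotomic character $\epsilon_p$ has Hodge--Tate weight $-1$.
\item The \emph{monodromy group} of a Galois representation is the Zariski closure of its image. Its Lie algebra contains the Sen operator after extension of scalars to $\C_p$ \cite{Se}. So if the Sen weights are distinct, a maximal torus acts with distinct weights.
\item A connected component of a linear group is \emph{negative} if $-1$ is an eigenvalue of each of its elements. The identity component is never negative. A component is negative on a direct sum if and only if it is negative on one of the summands.
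\end{enumerate}

\section{Some properties of Siegel eigenvarieties and of their classical points}

\subsection{Local charts}\label{charts}

Let $\cH$ be generated by the spherical Hecke algebras of $\GSp_{2g}(\Q_\ell)$, for $\ell\nmid Np$, and by the normalized operators $U_1,\dots,U_g$ at $p$. The operator $U_g$ has similitude $p$ and the others have similitude $p^2$. Let $\cH'$ be the corresponding algebra for $\Sp_{2g}$. Up to central elements it is the part of $\cH$ of square similitude.

We use two results of \cite[Theorems 1.1 and 7.1.1, \S8]{AIP}. First, over a small ball $\cU\subset\cW$ the overconvergent cusp forms of bounded slope form a finite projective $\cO(\cU)$-module $\cM$, compatibly with specialization. The image of $\cH\otimes\cO(\cU)$ in $\mathrm{End}(\cM)$ defines a chart of $\cE$. Secondly, forms of dominant integral weight are classical if they have \emph{small slope}, that is
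\[
v_p(U_i)<k_{g-i}-k_{g-i+1}+1\quad(i<g),\qquad v_p(U_g)<k_g-g(g+1)/2 .
\]

The geometric components of the Siegel variety are indexed by $(\Z/N\Z)^\times$, so $\eta\in Y$ defines a locally constant function on it. Multiplication by this function is an automorphism of $\cM$. Conjugation by it multiplies a Hecke operator of similitude $m$ by $\eta(m)$. This defines the action $z\mapsto z\otimes\eta$ on $\cE$.

After shrinking $\cU$ around $\kappa(x)$ we obtain the following two objects.
\begin{itemize}
\item A connected affinoid neighbourhood $\cV$ of $x$, stable under $X(x)$, finite and torsion-free over $\cU$, in which $x$ is the only point above $\kappa(x)$.
\item An $\cH$-stable summand $\cM'$ of $\cM$, with constant slopes, whose fibre at $\kappa(x)$ is the generalized $\cH'$-eigenspace of $x$. Every point of $\cV$ occurs in $\cM'$.
\end{itemize}
As $w\to\kappa(x)$, the points of $\cV$ above $w$ tend to $x$, and the $\cH'$-eigensystems in $\cM'_w$ tend to that of $x$.

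An \emph{approximating sequence} is a sequence of integral weights $w_n\to\kappa(x)$ along which $k_g$ and all the differences $k_i-k_{i+1}$ tend to $+\infty$. It can be chosen to avoid any given proper analytic subset of $\cU$.

\begin{lemma}\label{nearby}
For $n$ large, $\cM'_{w_n}$ consists of classical forms, and each eigensystem in it has a generic Arthur parameter and satisfies $({\bf Reg})$. The affinoid $\cV$ is reduced.
\end{lemma}

\begin{proof}
The slopes are constant, hence eventually small. A non-generic parameter would give two consecutive entries in the infinitesimal character $\{0,\pm(k_i-i)\}$. The local component at $p$ is a subquotient of an unramified principal series whose standard parameter has eigenvalues of valuations $0$ and $\pm(k_i-i)+O(1)$. No two of these eigenvalues are equal or have ratio $p$, so the principal series is regular and irreducible. In particular $\cH$ acts semisimply on $\cM'_{w_n}$. Such weights are Zariski dense in $\cU$, so a nilpotent Hecke operator on $\cM'$ vanishes.
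\end{proof}

\subsection{Galois representations and twists}

Let $z$ be a classical point with $k_g\ge g+1$ and generic parameter $\boxplus_i\Pi_i$. The $\Pi_i$ are distinct self-dual cuspidal representations of orthogonal type, regular algebraic up to twist. They have orthogonal Galois representations, whose sum is $\rho_z$. These are compatible with the local Langlands correspondence at every finite place, and their Weil--Deligne representations are pure of weight $0$ (\cite[Theorem 2.1.1]{BLGGT}, \cite{Ca}). The Hodge--Tate weights of $\rho_z$ are $0$ and $\pm(k_i-i)$.

By the usual interpolation \cite[\S7.5]{BC09}, the traces of the $\rho_z$ extend to a continuous pseudo-character on $\cE$. So every $z\in\cE$ has a semisimple self-dual representation $\rho_z$ of determinant $1$, with Sen weights $0$ and $\pm(\kappa_i(z)-i)$. We write $H_z$ for its monodromy group.

\begin{lemma}\label{twist}
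Let $z\in\cE$ and $\eta\in Y$. Then $z\otimes\eta=z$ if and only if $\eta(p)=1$ and $-1$ is an eigenvalue of $\rho_z(\gamma)$ whenever $\eta(\gamma)=-1$. In that case $\eta$ factors through $\pi_0(H_z)$, and the components on which $\eta=-1$ are negative.
\end{lemma}

\begin{proof}
The spherical Hecke algebra at $\ell$ is the representation ring of $\mathrm{GSpin}_{2g+1}$. It is generated by elements of square similitude and by the spin character $T_\ell$, of similitude $\ell$. Moreover $T_\ell^2$ is a unit times $\det(1+\mathrm{std})$. Since $U_g(z)\ne0$, the first assertion follows from Chebotarev's theorem.

Suppose that $\eta\neq1$ fixes $z$. The Zariski closure of $\rho_z(\eta^{-1}(-1))$ is a coset of the closure of $\rho_z(\ker\eta)$. All its elements have the eigenvalue $-1$, so it is a non-trivial coset. This gives the second assertion.
\end{proof}

An orthogonal matrix of determinant $-1$ has the eigenvalue $-1$. Under $({\bf Reg})$ the Satake parameter at $p$ does not have this eigenvalue, because its multiplicity would be even. Hence
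\begin{equation}\label{DinX}
D(z)\subset X(z)
\end{equation}
for every classical $z$ with generic parameter satisfying $({\bf Reg})$.

\subsection{Packets and multiplicities}\label{packets}

Let $\phi$ be a tempered parameter of $\Sp_{2g}(\Q_\ell)$. Its component group $S_\phi$ is the group of $\mathbb F_2$-linear combinations, of even total dimension, of the irreducible orthogonal constituents of $\phi$. An even-dimensional orthogonal summand of $\phi$ has a class in $S_\phi$, and each $s\in S_\phi$ has a determinant $\det(s)$, which is a quadratic character. With the standard Whittaker datum, the members $\pi(\phi,\xi)$ of the packet are indexed by the characters $\xi$ of $S_\phi$ \cite[Theorem 1.5.1]{Ar}. We need two properties.

\begin{enumerate}
\item[(P1)] If $\phi=\tau\oplus\phi^0\oplus\tau^\vee$, the representation parabolically induced from $\pi(\tau)\otimes\pi(\phi^0,\xi^0)$ is the direct sum of the $\pi(\phi,\xi)$ with $\xi|_{S_{\phi^0}}=\xi^0$ \cite[\S2.4]{Ar}.
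\item[(P2)] Conjugation by an element of $\GSp_{2g}(\Q_\ell)$ of similitude $u$ multiplies $\xi$ by the character $s\mapsto\det(s)(u)$ \cite{Kal}.
\end{enumerate}

For $z$ as in \eqref{DinX}, the global group $S_z$ is defined in the same way from the constituents $\Pi_i$. It maps to each local group. The group at infinity is $\mathbb F_2^g$, and the image of $s\in S_z$ records the indices $i$ for which $k_i-i$ is a Hodge--Tate weight of $s$. The holomorphic discrete series corresponds to a character $\xi_\infty$ of $\mathbb F_2^g$ which does not depend on the weight.

Let $K_\ell\subset\Sp_{2g}(\Z_\ell)$ be the principal congruence subgroup of level $N$. For $\xi=(\xi_\ell)_{\ell\mid N}$ put
\[
m_z(\xi)=\prod_{\ell\mid N}\dim\pi(\phi_{z,\ell},\xi_\ell)^{K_\ell},\qquad
d(z)=\sum_{\xi\,:\ \xi_\infty\xi|_{S_z}=1}m_z(\xi).
\]
By $({\bf Reg})$ the packet at $p$ has one member, and each of its refinements occurs once. Arthur's multiplicity formula \cite[Theorem 1.5.2]{Ar}, applied on each geometric component, therefore shows that
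\begin{equation}\label{mult}
\text{the classical generalized $\cH'$-eigenspace of $z$ has dimension }\varphi(N)\,d(z).
\end{equation}

To pass to similitudes we use the following result of Xu \cite[Theorem 1.1 and \S2.1]{Xu}. The discrete representations of $\GSp_{2g}$ with a given central character and a given generic parameter for $\Sp_{2g}$ lie in the twists of a single global packet by quadratic Hecke characters. Moreover, two members of a local packet which are twists of each other are isomorphic.

\begin{lemma}\label{Xu}
Let $y,y'$ be classical points with generic parameter, satisfying $({\bf Reg})$. If they have the same weight, central character and $\cH'$-eigenvalues, then $y'=y\otimes\eta$ for some $\eta\in Y$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be corresponding cuspidal representations. There is a character $\eta$ with $\eta^2=1$ such that $\pi'_\ell$ and $\pi_\ell\otimes\eta_\ell$ lie in the same packet for all $\ell$. For $\ell\nmid N$ both contain the same spherical representation of $\Sp_{2g}(\Q_\ell)$. They are thus twists of each other, hence isomorphic. Comparing cuspidal supports shows that $\eta_\ell$ is unramified, so $\eta\in Y$ by our assumption on $N$. By $({\bf Reg})$, a refinement of $\pi'_p$ is determined by its restriction to $\Sp_{2g}$. Hence $U_g(y')=\eta(p)U_g(y)$.
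\end{proof}

\section{Semi-continuity of multiplicities and the degree of $\kappa$}\label{degree}

In this section $x$ satisfies $({\bf NC})$, $({\bf Reg})$ and $({\bf Irr})$.

\begin{lemma}\label{rigid}
Let $\sigma_n:G_\Q\to\GL_h(\cO_L)$ converge uniformly to a representation with semisimplification $\sigma$. Let $\phi_n,\phi$ be the Frobenius-semisimple Weil--Deligne representations of $\sigma_n,\sigma$ at $\ell\ne p$, and suppose that they are pure of weight $0$. Along a subsequence,
\[
\phi=\bigoplus_a\delta_a,\qquad \phi_n=\bigoplus_a\delta_a\otimes\chi_{a,n},
\]
where the $\delta_a$ are indecomposable and the unramified characters $\chi_{a,n}$ tend $p$-adically to $1$.
\end{lemma}

\begin{proof}
On the inertia group $I_\ell$ the traces are sums of roots of unity of bounded degree over $\Q_p$. They lie in a finite set, so they are eventually independent of $n$. Hence $\phi_n$ has only finitely many possible shapes, up to unramified twists of its indecomposable summands. The twisting characters take unit values of bounded degree. By compactness we may assume that $\phi_n=\bigoplus\delta_a\otimes\chi_{a,n}$ with $\chi_{a,n}\to1$.

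Put $\phi'=\bigoplus\delta_a$. It has the same underlying Weil representation as $\phi$. Let $\mathsf N'$ and $\mathsf N$ be the two monodromy operators. Choose $\gamma\in I_\ell$ acting unipotently and with non-zero image in $\Z_p(1)$. The rank of $(\gamma-1)^j$ cannot increase in a limit or under semisimplification. So $\operatorname{rk}\mathsf N'^j\ge\operatorname{rk}\mathsf N^j$ for all $j$.

By purity, $\mathsf N^j$ has maximal rank as a map from the part of weight $i$ to the part of weight $i-2j$, for every $i$. The same must then hold for $\mathsf N'^j$, so $\phi'$ is pure. A pure Weil--Deligne representation is determined by its Weil representation \cite[Lemma 1.4]{TY}, and thus $\phi'\simeq\phi$.
\end{proof}

\begin{prop}\label{semicont}
Let $(w_n)$ be an approximating sequence, and let $y_n$ be an $\cH$-eigensystem in $\cM'_{w_n}$. Along a subsequence there are injections $S_{y_n}\hookrightarrow S_x$, compatible with determinants, such that
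\begin{equation}\label{dy}
d(y_n)=\sum_{\xi\,:\ \xi_\infty\xi|_{S_{y_n}}=1}m_x(\xi).
\end{equation}
In particular $d(y_n)\ge d(x)$.
\end{prop}

\begin{proof}
Let $\sigma_{n,j}$ be the Galois representations of the cuspidal constituents of the parameter of $y_n$. The points $y_n$ have bounded degree over $\Q_p$, so the $\sigma_{n,j}$ are defined over extensions of bounded degree. We may take them all over $\cO_L$. The continuous homomorphisms $G_\Q\to\GL_h(\cO_L)$ unramified outside $Np$ form a compact set. After passing to a subsequence, the number of constituents is constant, each $\sigma_{n,j}$ converges, and the set of indices $i$ occurring in its Hodge--Tate weights is constant.

Let $\sigma_j$ be the semisimplified limit. Then $\bigoplus_j\sigma_j=\rho_x$, so by $({\bf Irr})$ each $\sigma_j$ is a sum of some of the $\rho_i$. The rule $\sigma_{n,j}\mapsto\sigma_j$ defines the injection $S_{y_n}\to S_x$. It respects determinants for $n$ large. It commutes with localization at infinity, by continuity of the Sen polynomial.

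Fix $\ell\mid N$ and apply Lemma \ref{rigid} to each sequence $(\sigma_{n,j})_n$. Summing over $j$ gives $\phi_{x,\ell}=\bigoplus\delta_a$ and $\phi_{y_n,\ell}=\bigoplus\delta_a\otimes\chi_{a,n}$. Each $\delta_a$ has only finitely many unramified self-twists. So for $n$ large, $\delta_a\otimes\chi_{a,n}$ is dual to $\delta_b\otimes\chi_{b,n}$ if and only if $\delta_a\simeq\delta_b^\vee$ and $\chi_{a,n}\chi_{b,n}=1$. In particular the summands with $\chi_{a,n}\ne1$ are not self-dual, and they come in dual pairs. Therefore
\[
\phi_{y_n,\ell}=\tau_n\oplus\phi^0\oplus\tau_n^\vee,\qquad
\phi_{x,\ell}=\tau\oplus\phi^0\oplus\tau^\vee,
\]
where $\tau_n$ is obtained from $\tau$ by unramified twists of its indecomposable summands. We get $S_{\phi_{y_n,\ell}}=S_{\phi^0}\subset S_{\phi_{x,\ell}}$.

The dual pairs contribute nothing to the class of $\sigma_{n,j}$ or of $\sigma_j$. So this inclusion is compatible with $S_{y_n}\to S_x$. The restriction of an induced representation to $K_\ell$ does not change under unramified twists of the inducing data. Hence (P1) gives
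\[
\dim\pi(\phi_{y_n,\ell},\xi^0)^{K_\ell}=\sum_{\xi\,:\ \xi|_{S_{\phi^0}}=\xi^0}\dim\pi(\phi_{x,\ell},\xi)^{K_\ell}.
\]
Substituting this in the definition of $d(y_n)$ proves \eqref{dy}.
\end{proof}

\begin{cor}\label{unique}
Along a subsequence, $\cM'_{w_n}$ contains a single $\cH'$-eigensystem, and the following holds:
\begin{equation}\label{star}
\text{if $m_x(\xi)\ne0$ and $\xi_\infty\xi$ is trivial on $S_{y_n}$, then $\xi_\infty\xi$ is trivial on $S_x$.}
\end{equation}
Moreover $D(y_n)=D(x)$.
\end{cor}

\begin{proof}
By $({\bf NC})$ and \eqref{mult}, the module $\cM'$ has rank $\varphi(N)d(x)$. Its fibre at $w_n$ contains the $\cH'$-eigenspace of $y_n$, of dimension $\varphi(N)d(y_n)\ge\varphi(N)d(x)$. So this eigenspace is the whole fibre and $d(y_n)=d(x)$. In view of \eqref{dy}, the last equality is \eqref{star}.

We know that $D(y_n)\subset D(x)$. If the inclusion is strict, choose $u\in\prod_{\ell\mid N}\Z_\ell^\times$ on which $D(y_n)$ is trivial and $D(x)$ is not. Take $\xi$ contributing to $d(x)$, and conjugate by an element of $\prod_{\ell\mid N}\GSp_{2g}(\Z_\ell)$ of similitude $u$. This element normalizes each $K_\ell$. By (P2) the resulting character violates \eqref{star}.
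\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Since $\cV$ is reduced, we can choose $(w_n)$ such that $\cV\to\cU$ is \'etale above each $w_n$. Take $y_n\in\cV$ above $w_n$ and pass to the subsequence of Corollary \ref{unique}. The finite part of the central character is constant on $\cV$. By Lemma \ref{Xu}, every point of $\cV$ above $w_n$ is therefore of the form $y_n\otimes\eta$ with $\eta\in Y$. All these points tend to $x$ and $Y$ is finite, so $\eta\in X(x)$ when $n$ is large.

Thus $X(x)$ acts transitively on an \'etale fibre. The finite torsion-free $\cO(\cU)$-algebra $\cO(\cV)^{X(x)}$ has generic rank one, and it equals $\cO(\cU)$ because the latter is normal. Localizing gives $\cT^{X(x)}=\varLambda$.

By \eqref{DinX} the group $D(x)=D(y_n)$ fixes $x$ and $y_n$. As $X(x)$ is abelian, $D(x)$ fixes the whole fibre above $w_n$. It therefore acts trivially on $\cV$.
\end{proof}

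\section{Monodromy groups and the local ring $\cT$}\label{monodromy}

\subsection{The irreducible case}

\begin{lemma}\label{group}
Let $n$ be odd, and let $H\subset\SO_n$ be an irreducible algebraic subgroup whose maximal torus has $n$ distinct weights. Suppose that $H$ is disconnected. Then $n$ is not squarefree, and $H^0$ is conjugate into $\SO_{2a+1}\otimes\SO_{2b+1}$ for some $a,b\ge1$ with $n=(2a+1)(2b+1)$.
\end{lemma}

\begin{proof}
The irreducible $H^0$-summands are pairwise non-isomorphic and are permuted transitively by $H$. The one containing the weight zero is $H$-stable. So $H^0$ is irreducible and has trivial centralizer in $\SO_n$. Hence $H^0$ is adjoint and $H/H^0$ embeds in $\mathrm{Out}(H^0)$.

The representation is a tensor product of irreducible representations of the simple factors of $H^0$. Each of these is self-dual, of odd dimension, and has one-dimensional weight spaces. By the classification of weight multiplicity free representations \cite[Theorem 4.6.3]{Ho}, it is an even symmetric power for $A_1$, the standard representation of $B_r$, or the $7$-dimensional representation of $G_2$. These types have no outer automorphism. So a non-trivial element of $H/H^0$ carries some simple factor to a different one, and two of the tensor factors have the same dimension.
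\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Shrink $\cU$ so that for every $z\in\cV$ the representation $\rho_z$ is irreducible, with distinct Sen weights. Suppose that $z$ is fixed by some $\eta\ne1$. By Lemma \ref{twist} the group $H_z$ is disconnected, so Lemma \ref{group} applies. In particular $2g+1$ is not squarefree.

The Sen operator of $\rho_z$ then lies in a conjugate of $\mathfrak{so}_{2a+1}\oplus\mathfrak{so}_{2b+1}$. So the vector $(\kappa_i(z)-i)_i$ belongs to one of finitely many linear subspaces, each of dimension
\begin{equation}\label{codim}
a+b=g-2ab\le g-2 .
\end{equation}
Thus $X(x)$ acts freely on $\cV$ outside a subset of codimension at least two. By part (i), $\kappa$ is an \'etale $X(x)$-torsor outside that subset.

By purity of the branch locus, the normalization of $\cT$ is \'etale of degree $|X(x)|$ over the Henselian regular ring $\varLambda$. After enlarging $L$ it is a product of $|X(x)|$ copies of $\varLambda$. This gives the assertion on components.

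Finally, $\cT$ is regular in codimension one. If it were Cohen--Macaulay, for instance flat over $\varLambda$, it would be normal by Serre's criterion. Since $\cT$ is local, this forces $X(x)=1$.
\end{proof}

\subsection{Genus at most three}

When $N=1$ the group $Y$ is trivial. So Theorem \ref{A}(ii) follows from part (i) and the next proposition.

\begin{prop}
If $g\le3$ and $x$ satisfies $({\bf Reg})$ and $({\bf Irr})$, then $X(x)=D(x)$.
\end{prop}

\begin{proof}
Put $H=H_x$, and let $H_1\subset H$ be the common kernel of the $\det\rho_i$. Let $\eta\in X(x)$, viewed as a character of $\pi_0(H)$. We must show that $\eta$ is trivial on $H_1$.

The image of $H_1$ is connected in each constituent of dimension $2$, where it is $\SO_2$. By Lemma \ref{group} it is also connected in the constituent of odd dimension. So $H_1$ has no negative component, and we are done, unless there is a constituent $\sigma$ of dimension $2h\in\{4,6\}$. There is at most one such $\sigma$, and a component of $H_1$ is negative only if it is negative on $\sigma$.

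Let $T$ be a maximal torus of $H$, with weights $\pm e_1,\dots,\pm e_h$ on $\sigma$. Its normalizer $R$ meets every component of $H$, and acts on these weights through a homomorphism $w:R\to W(B_h)$. Put $\Gamma=w(R)$ and $\Gamma_1=w(R\cap H_1)\subset W(D_h)$.

Let $\gamma\in R\cap H_1$, and suppose that $w(\gamma)$ is trivial or a reflection. The characters $e_i$ and $e_i\pm e_j$ are non-trivial on $T$. So no eigenvalue of $\sigma(\gamma t)$ is constant in $t\in T$, and $\eta(\gamma)=1$. Thus $\eta|_{H_1}$ is given by a quadratic character of $\Gamma_1$ which is trivial on reflections.

\emph{The case $h=3$.} Here $\Gamma_1=\Gamma\cap W(D_3)$ and $W(D_3)\simeq\mathfrak S_4$. If $3$ divides $|\Gamma|$, then $\Gamma_1$ is generated by reflections and elements of order $3$, so $\eta$ is trivial on it. Otherwise $\sigma|_{H^0}$ has one or two irreducible summands, since $\Gamma$ permutes them transitively. The only connected irreducible subgroup of $\SO_6$ is $\SO_6$, and the Weyl groups of $\SO_6$ and $\mathrm{SL}_3$ have order divisible by $3$. So $\sigma|_{H^0}$ is the sum of $\mathrm{Sym}^2\otimes\beta$ and its dual, for a central character $\beta$. Its weights are $\pm\beta$ and $\pm\beta\pm\alpha$, where $\alpha$ is the root. Then $\Gamma$ acts by sign changes on $\alpha$ and $\beta$, and $\Gamma_1$ is generated by the reflection $\alpha\mapsto-\alpha$.

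\emph{The case $h=2$.} The only subgroup of $W(D_2)$ not generated by reflections is $\{\pm1\}$, so suppose that $\Gamma_1=\{\pm1\}$. Then $\sigma(H^0)$ contains neither of the two normal subgroups $\mathrm{SL}_2$ of $\SO_4$. It does not contain $\SO_3$ either, as $\sigma$ has no zero weight. So it is a torus, and $\Gamma$ is transitive on the four weights.

If some $w(\gamma)$ has order $4$, then $\gamma^2\in H_1$, $w(\gamma^2)=-1$ and $\eta(\gamma^2)=1$, as required. Otherwise $\Gamma=W(D_2)$. Then $\det\sigma=1$, and $\sigma$ is induced from an algebraic Hecke character of a biquadratic CM field, with complex conjugation acting as $-1\in\Gamma$. Since $\Gamma_1\ne\Gamma$, there is a two-dimensional constituent whose determinant is the non-trivial character of $\Gamma/\{\pm1\}$. This character is even. But a two-dimensional constituent is induced from an imaginary quadratic field and has odd determinant. So this case does not occur.
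\end{proof}

\section{Ramification of $\kappa$ at ordinary points when $g\ge4$}\label{examples}

We shall use the following two theorems.

\emph{Lifting} \cite[Theorem A]{FKP}. Let $F$ be totally real, $m\ge3$ odd, and $p$ large in terms of $m$ and $F$. Let $\bar\sigma:G_F\to\SO_m(\mathbb F_p)$ be absolutely irreducible on $G_{F(\zeta_p)}$, with every complex conjugation of trace $\pm1$. Suppose that local lifts are given at the ramified places, and that de Rham lifts with regular weights are given above $p$. Then $\bar\sigma$ has a finitely ramified lift to $\SO_m(\bar\Z_p)$ which lies, above $p$, on the same components of the potentially semistable lifting spaces as the given lifts.

\emph{Automorphy} \cite[Theorem 4.2.1]{BLGGT}. Let $M$ be a CM field with $\zeta_p\notin M$, and let $p\ge2(n+1)$. Let $\rho$ be a polarized $n$-dimensional representation of $G_M$ which is finitely ramified, Hodge--Tate regular and potentially diagonalizable above $p$. Suppose that $\bar\rho$ is irreducible on $G_{M(\zeta_p)}$, and is the reduction of a polarized automorphic representation which is regular and potentially diagonalizable. Then $\rho$ is automorphic.

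Crystalline ordinary representations are potentially diagonalizable, and so are those induced from algebraic Hecke characters \cite[\S1.4]{BLGGT}. Fix a multiple $d$ of $p-1$ with $d>g^2$.

\begin{prop}\label{construction}
Let $2g+1=m^2n$ with $m\ge3$, and let $p$ be large. There are a real quadratic field $F$, with character $\eta$ and with $\eta(p)=1$, and an irreducible representation $\rho:G_\Q\to\SO_{2g+1}(\bar\Q_p)$, such that:
\begin{enumerate}
\item $\rho$ is crystalline and ordinary at $p$, with Hodge--Tate weights $di$ for $|i|\le g$;
\item both $1$ and $-1$ are eigenvalues of $\rho(\gamma)$ whenever $\eta(\gamma)=-1$;
\item $\rho$ is attached to a self-dual cuspidal representation of $\GL_{2g+1}$ over $\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The residual representations.} Take for $F$ one of $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt6)$ in which $p$ splits. A prime will denote conjugation over $\Q$. Choose distinct primes $q_1\equiv1\bmod m$ and $q_2\equiv1\bmod n$, split in $F$ and different from $p$. By the Grunwald--Wang theorem there are cyclic extensions $E_1/F$ of degree $m$ and $E_2/\Q$ of degree $n$, split above $p$, such that:
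\begin{itemize}
\item $E_1$ is totally ramified at one place above $q_1$, and unramified at the other places above $q_1q_2$;
\item $E_2$ is totally ramified at $q_2$ and unramified at $q_1$.
\end{itemize}
The field $E=E_1E_1'E_2$ is totally real and abelian of degree $m^2n$ over $F$.

Choose two further primes $r_1,r_2$ which split completely in $E$. For $i=1,2$, choose a quadratic character $\nu_i$ of $G_{E_i}$ which is trivial above $p$, ramified at exactly one place above $r_i$, and unramified at the other places above $r_1r_2$. We also prescribe its signs so that every complex conjugation has trace $1$ in
\[
\sigma_0=\Ind_{E_1}^F\nu_1,\qquad\text{respectively}\qquad\tau_0=\Ind_{E_2}^\Q\nu_2 .
\]
We have $\sigma_0\otimes\sigma_0'\otimes\tau_0=\Ind_E^F(\nu_1\nu_1'\nu_2)$. The ramification above $r_1r_2$ shows that the $\mathrm{Gal}(E/F)$-conjugates of $\nu_1\nu_1'\nu_2$ are pairwise distinct. Let $K$ be an imaginary quadratic field unramified at $pq_1q_2r_1r_2$, and put $M=FK$. The field $M(\zeta_p)$ is unramified at the $q_i$ and $r_i$. So the tensor product is absolutely irreducible modulo $p$ on $G_{M(\zeta_p)}$, and the same is true of its factors.

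Twist $\sigma_0$ and $\tau_0$ by their determinants, so that they take values in $\SO_m(\Z)$ and $\SO_n(\Z)$. Their tensor product is then $\Ind_E^F\nu$ for a quadratic character $\nu$.

\emph{The lifts.} The representations $\sigma_0$ and $\tau_0$ provide local lifts away from $p$. Above $p$ their reductions are trivial. For $\sigma_0$ at the two places of $F$, and for $\tau_0$, we use the lifts
\[
\bigoplus_{|i|<m/2}\epsilon_p^{di},\qquad
\bigoplus_{|i|<m/2}\epsilon_p^{dmi},\qquad
\bigoplus_{|i|<n/2}\epsilon_p^{dm^2i}.
\]
The lifting theorem gives $\sigma:G_F\to\SO_m(\bar\Z_p)$ and $\tau:G_\Q\to\SO_n(\bar\Z_p)$. If $n=1$ we take $\tau=1$.

The displayed lifts are smooth points of the semistable lifting spaces for the general linear groups, and the ordinary locus is a union of components of those spaces \cite[\S3.3]{Ge}. Hence $\sigma$ and $\tau$ are semistable and ordinary. They are crystalline because no two of their Frobenius slopes differ by $1$.

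Let $\As(\sigma)$ be the tensor induction of $\sigma$ to $G_\Q$. Let $\rho$ be the twist of $\As(\sigma)\otimes\tau$ by its determinant, which is a power of $\eta$. Then (i) holds.

Let $\gamma\notin G_F$, and let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\sigma(\gamma^2)$. The eigenvalues of $\As(\sigma)(\gamma)$ are the $\lambda_i$ and the $\pm\sqrt{\lambda_i\lambda_j}$ for $i<j$. Since $\sigma(\gamma^2)\in\SO_m$, one of the products $\lambda_i\lambda_j$ equals $1$. Since $\tau(\gamma)$ has the eigenvalue $1$, we obtain (ii).

\emph{Automorphy.} Choose an algebraic Hecke character $\theta_0$ of the CM field $EK$ with $\theta_0\theta_0^c=1$ and with pairwise distinct Hodge--Tate weights. Replacing it by a power, we may assume that its reduction is trivial. Then $\Ind_{EK}^M(\nu\theta_0)$ is regular, conjugate self-dual and potentially diagonalizable, and it is automorphic by \cite{AC}. It has the same reduction as $\rho|_{G_M}$. The two polarizations have the same sign, as the dimension is odd. So $\rho|_{G_M}$ is automorphic. It is irreducible, and soluble descent \cite[Lemma 2.2.2]{BLGGT} gives (iii).
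\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $2g+1$ is not squarefree. The representation $\rho$ of Proposition \ref{construction} defines a generic parameter for $\Sp_{2g}$ with trivial global component group. By Arthur's formula its packet contains a cuspidal representation which is holomorphic at infinity and unramified at $p$. The weight is given by $k_i-i=d(g+1-i)$.

By Proposition \ref{construction}(i) and compatibility at $p$, the Satake eigenvalues at $p$ have valuations $di$ for $|i|\le g$. So there is an ordinary refinement. For $N$ sufficiently divisible, the corresponding $\cH'$-eigenspace is non-zero, and it contains an $\cH$-eigenform. Let $x$ be its point. Then $x$ satisfies our three assumptions and $\rho_x=\rho$. By Lemma \ref{twist} we have $\eta\in X(x)$, and Theorem \ref{A}(iii) shows that $\kappa$ is ramified at $x$.

Now let $g>4$ be arbitrary. Let $\rho^\flat$ be the $9$-dimensional representation of Proposition \ref{construction}, formed with the present value of $d$. Choose an imaginary quadratic field $K$ in which $p$ splits, with character $\eta_K$. Choose a prime $q$ which is inert in $K$ and unramified for $\rho^\flat$. For $5\le j\le g$ choose a Hecke character $\theta_j$ of $K$ which is trivial on the id\`eles of $\Q$, unramified at $p$, and of infinity type $(z/\bar z)^{dj}$. We can arrange that the $2(g-4)$ local characters $\theta_{j,q}^{\pm1}$ are distinct. Consider the generic parameter attached to
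\[
(\rho^\flat\otimes\eta_K^{g-4})\oplus\bigoplus_{j=5}^g\Ind_K^\Q\theta_j .
\]
Its global component group injects into the local group at $q$. So the sign condition in Arthur's formula can be met by a suitable choice at $q$. As before, we obtain an ordinary point $x$ satisfying our assumptions, with $\eta\in X(x)$. Take $N$ so divisible that $m_x(\xi)\ne0$ for all $\xi$.

Choose an approximating sequence along which the four smallest positive Hodge--Tate weights avoid the linear subspaces of \eqref{codim} for $\SO_9$. Take $y_n\in\cV$ above $w_n$. Every character of $S_x$ has the form $\xi_\infty\xi$, so \eqref{star} gives $S_{y_n}=S_x$ along a subsequence. By the proof of Proposition \ref{semicont}, the constituents of $\rho_{y_n}$ then have dimensions $9,2,\dots,2$ and converge to those of $\rho_x$. For $n$ large they have the same determinants as their limits, and the first one is irreducible.

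Restrict to $G_K$. The two-dimensional constituents have monodromy group $\SO_2$. The first constituent has connected monodromy group, by Lemma \ref{group} and the choice of weights. So the monodromy group of $\rho_{y_n}|_{G_K}$ has no negative component. As $\eta|_{G_K}\ne1$, Lemma \ref{twist} shows that $y_n\otimes\eta\ne y_n$. Thus $\eta$ acts non-trivially on $\cT$, so $\cT\ne\varLambda$ and $\kappa$ is ramified at $x$.
\end{proof}

\section{The weight map at Saito--Kurokawa points and $p$-adic heights}\label{SK}

We work under the hypotheses of Theorem \ref{C}. Let $(\cT,\mathfrak m)$ now be the local ring of $\cE_\Delta$ at $\pi_\alpha$. We use the following results of \cite{BB}, with the numbering of the arXiv version.

\begin{enumerate}
\item[(a)] The total reducibility ideal is generated by one element $t$. It contains $\kappa_1-\kappa_2$, and $\mathfrak m=(t,\kappa_2-k)$ (Theorems 7.2 and 7.7, Proposition 7.6).
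\item[(b)] The spin pseudo-character is the trace of a representation on $M=\cT^4$. The image of $\cT[G_\Q]$ consists of the matrices which are block upper triangular modulo $t$, with residual blocks $\epsilon_p^{2-k}$, $\rho_f$, $\epsilon_p^{1-k}$ (Theorem 6.8).
\item[(c)] The two extensions between adjacent blocks of $M/\mathfrak mM$ define non-zero classes $e,e'\in\rH^1_f(\Q,V)$ (Theorem 3.5, Corollary 3.6). At each prime dividing the level, the monodromy operator of $M$ has rank one (proof of Theorem 4.3).
\item[(d)] Generically, $M$ has a $G_{\Q_p}$-stable filtration with graded pieces of ranks $1,2,1$. The middle piece has Sen weights $\kappa_2-2$ and $\kappa_1-1$. Let $M'$ be the quotient of $M$ by the first piece. For every ideal $J$ of finite colength, $\mathrm D^+_{\mathrm{crys}}(M'/JM'\otimes\epsilon_p^{\kappa_2-2})^{\Phi=\lambda}$ has the same length as $\cT/J$. Here $\lambda\in\cT$ is a ratio of Hecke operators at $p$, and $\lambda\equiv p\bmod\mathfrak m$ (Theorem 2.6, Corollary 4.4).
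\end{enumerate}

Some element of $G_{\Q_p}$ has four distinct eigenvalues on $M/\mathfrak mM$. We take its eigenvectors as the basis in (b). The steps of the filtration in (d) are spanned by basis vectors, so they are direct summands of $M$.

Put $B=\cT/(t^2,\kappa_2-k)=L[\varepsilon]$, where $\varepsilon$ is the image of $t$. Write $\kappa_1-\kappa_2=c\varepsilon$ in $B$. By (a), the weight map is \'etale at $\pi_\alpha$ if and only if $c\ne0$.

Let $W$ be the middle graded piece of $(M\otimes B)(k-1)$. It is free of rank two over $B$, and its Sen operator $\Theta$ satisfies $(\Theta+1)(\Theta-c\varepsilon)=0$. Its reduction is an extension
\[
0\to L(1)\to W_0\to L\to0,
\]
whose class we call $q\in\rH^1(\Q_p,L(1))$. The last graded piece has Frobenius slope $k-2\ne0$. So (d) shows that $P=\mathrm D_{\mathrm{crys}}(W)^{\Phi=\lambda/p}$ has dimension $2$ over $L$. In particular $\mathrm D_{\mathrm{crys}}(W_0)^{\Phi=1}\ne0$. Hence $W_0$ is crystalline, that is $q\in\Z_p^\times\widehat\otimes L$.

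\begin{lemma}\label{height}
The height of $e$ and $e'$ equals $\pm\log_p q$. It vanishes if and only if $q=0$.
\end{lemma}

\begin{proof}
The representation $(M/\mathfrak mM)(k-1)$ is a mixed extension of $e$ and $e'$, with graded pieces $L(1)$, $V$, $L$. By \cite[\S\S4, 6]{Ne}, the height is a sum of local terms attached to this mixed extension. At $\ell\ne p$ one has $\rH^1(\Q_\ell,V)=0$, so $V$ splits off. The local term is then a multiple of the valuation of the remaining Kummer class. That class is unramified, since by (c) the monodromy of $V$ accounts for all the monodromy. At $p$ the ordinary filtration of $V$ cuts out the subquotient $W_0$, and the local term is $\pm\log_p q$. Finally, $\log_p$ is injective on $\Z_p^\times\widehat\otimes L$.
\end{proof}

\begin{lemma}\label{notdR}
The representation $W$ is not de Rham.
\end{lemma}

\begin{proof}
The bottom left entry of $M$, taken modulo $t\mathfrak m$, is a cocycle with values in $L(-1)$. Its class $y\in\rH^1(\Q,L(-1))$ is non-zero by (b) and \cite[Theorem 1.5.5]{BC09}. We have $\rH^1(\Q_\ell,L(-1))=0$ for $\ell\ne p$, and $\rH^1_f(\Q,L(-1))=0$ because $K_2(\Z)$ is finite. So $y$ is non-zero on $G_{\Q_p}$.

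The preimage of $L(1)$ in $W$, taken modulo $\varepsilon L(1)$, is the extension of $L(1)$ by $L$ with class $y|_{G_{\Q_p}}$. It is not de Rham, since $\rH^1_g(\Q_p,L(-1))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{height} we must show that $c=0$ if and only if $q=0$.

Suppose that $q=0$, so that $W_0=L(1)\oplus L$. The preimage of $L$ in $W$, taken modulo $\varepsilon L(1)$, is a $B$-valued character $\chi$ of Sen weight $c\varepsilon$. The other two constituents of $W$ are isomorphic to $L(1)$, which has no crystalline period with $\Phi=1$. By left exactness $P$ embeds in $\mathrm D_{\mathrm{crys}}(\chi)$. So $\chi$ is crystalline and $c=0$.

Suppose now that $c=0$ and $q\ne0$. Then $W$ is Hodge--Tate with weights $-1$ and $0$, each of multiplicity two over $L$. The groups $\rH^0$ and $\rH^1$ of $\C_p\otimes W(j)$ vanish for $j\ge1$, so $\mathrm{Fil}^0\mathrm D_{\mathrm{dR}}(W)$ has dimension $2$. The $\varepsilon$-torsion of the $B$-module $P\cap\mathrm{Fil}^0\mathrm D_{\mathrm{dR}}(W)$ is
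\[
\mathrm{Fil}^0\mathrm D_{\mathrm{crys}}(W_0)^{\Phi=1}=\rH^0(\Q_p,W_0)=0 .
\]
So this intersection is zero and $\dim_L\mathrm D_{\mathrm{dR}}(W)=4$, which contradicts Lemma \ref{notdR}.
\end{proof}

\begin{rem}
Suppose that the $p$-adic $L$-function of $f$ has a simple zero at the centre. Kato's divisibility \cite{Kat} and the results of Perrin-Riou \cite{PR} show that $\rH^1_f(\Q,V)$, which is non-zero by \cite{BB}, is a line with non-zero height. Under $({\bf St})$ and $({\bf BK})$ the weight map is then \'etale at $\pi_\alpha$.
\end{rem}

\begin{thebibliography}{BLGGT14}

\bibitem[AIP15]{AIP} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{$p$-adic families of Siegel modular cuspforms}, Ann. of Math. \textbf{181} (2015), 623--697.

\bibitem[Art13]{Ar} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. \textbf{61}, 2013.

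\bibitem[AC89]{AC} J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. \textbf{120}, 1989.

\bibitem[BLGGT14]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014), 501--609.

\bibitem[Bel08]{Be} J.~Bella\"iche, \emph{Nonsmooth classical points on eigenvarieties}, Duke Math. J. \textbf{145} (2008), 71--90.

\bibitem[BC06]{BC06} J.~Bella\"iche and G.~Chenevier, \emph{Lissit\'e de la courbe de Hecke de $\GL_2$ aux points Eisenstein critiques}, J. Inst. Math. Jussieu \textbf{5} (2006), 333--349.

\bibitem[BC09]{BC09} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BB19]{BB} T.~Berger and A.~Betina, \emph{On Siegel eigenvarieties at Saito--Kurokawa points}, arXiv:1902.05885.

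\bibitem[BDP18]{BDP} A.~Betina, M.~Dimitrov and A.~Pozzi, \emph{On the failure of Gorensteinness at weight 1 Eisenstein points of the eigencurve}, arXiv:1804.00648.

\bibitem[Bla94]{Bl} D.~Blasius, \emph{On multiplicities for $\mathrm{SL}(n)$}, Israel J. Math. \textbf{88} (1994), 237--251.

\bibitem[BHS19]{BHS} C.~Breuil, E.~Hellmann and B.~Schraen, \emph{A local model for the trianguline variety and applications}, Publ. Math. IH\'ES \textbf{130} (2019), 299--412.

\bibitem[Car14]{Ca} A.~Caraiani, \emph{Monodromy and local-global compatibility for $l=p$}, Algebra Number Theory \textbf{8} (2014), 1597--1646.

\bibitem[Che11]{Ch} G.~Chenevier, \emph{On the infinite fern of Galois representations of unitary type}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011), 963--1019.

\bibitem[CG23]{CG} G.~Chenevier and W.~T.~Gan, \emph{$\mathrm{Spin}(7)$ is unacceptable}, arXiv:2303.15897.

\bibitem[CHT08]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES \textbf{108} (2008), 1--181.

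\bibitem[FKP21]{FKP} N.~Fakhruddin, C.~Khare and S.~Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. \textbf{170} (2021), 3505--3599.

\bibitem[Ger19]{Ge} D.~Geraghty, \emph{Modularity lifting theorems for ordinary Galois representations}, Math. Ann. \textbf{373} (2019), 1341--1427.

\bibitem[Hid86]{Hi86} H.~Hida, \emph{Galois representations into $\GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

\bibitem[Hid02]{Hi02} H.~Hida, \emph{Control theorems of coherent sheaves on Shimura varieties of PEL type}, J. Inst. Math. Jussieu \textbf{1} (2002), 1--76.

\bibitem[How95]{Ho} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem[JL22]{JL} C.~Johansson and J.~Ludwig, \emph{Endoscopy on $\mathrm{SL}_2$-eigenvarieties}, arXiv:2205.03103.

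\bibitem[Kal13]{Kal} T.~Kaletha, \emph{Genericity and contragredience in the local Langlands correspondence}, Algebra Number Theory \textbf{7} (2013), 2447--2474.

\bibitem[Kat04]{Kat} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Lar94]{La} M.~Larsen, \emph{On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. \textbf{88} (1994), 253--277.

\bibitem[Nek93]{Ne} J.~Nekov\'a\v r, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. \textbf{108} (1993), 127--202.

\bibitem[PT15]{PT} S.~Patrikis and R.~Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. \textbf{151} (2015), 207--229.

\bibitem[PR92]{PR} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs $p$-adiques}, Invent. Math. \textbf{109} (1992), 137--185.

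\bibitem[Sen80]{Se} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[TY07]{TY} R.~Taylor and T.~Yoshida, \emph{Compatibility of local and global Langlands correspondences}, J. Amer. Math. Soc. \textbf{20} (2007), 467--493.

\bibitem[Wu20]{Wu} J.-F.~Wu, \emph{A pairing on the cuspidal eigenvariety for $\GSp_{2g}$ and the ramification locus}, arXiv:2005.04776.

\bibitem[Xu21]{Xu} B.~Xu, \emph{Global $L$-packets of quasisplit $\GSp(2n)$ and $\mathrm{GO}(2n)$}, arXiv:2103.15300.

\end{thebibliography}

\end{document}
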